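\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Chaos and the limits of adiabatic elimination in the Wilson-Cowan model with short term synaptic plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Wilson-Cowan model with depressing excitatory and inhibitory synapses is analyzed as a four dimensional system. Its long time dynamics is proved to be planar when the recovery time of the synapses is below an explicit threshold, which scales as the inverse of the coupling strength. Strange attractors are shown to exist, for suitable weights and fields, for all depletion times and for all recovery times outside an explicit set. The construction also shows that the threshold is optimal up to a constant factor. For slow synapses, the planar model obtained by adiabatic elimination can have a globally stable fixed point while the complete model is chaotic. All results are analytic.
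\end{abstract}

The Wilson-Cowan (WC) equations \cite{WC} describe a cortical circuit through the activities of one excitatory and one inhibitory population. Being planar, they can rest or oscillate, but they cannot be chaotic. Real synapses, however, consume resources and recover them with a delay, as captured by the scheme of Tsodyks and Markram \cite{TM} and by its mean field version \cite{TPM}. Trabocchi, Burioni, de Arcangelis and Fanelli \cite{source} recently attached one resource variable to each WC population. They eliminated both variables adiabatically, charted the fixed points and limit cycles of the resulting planar system, and proposed this chart as a guide to the complete model when recovery is slow. Related models are known to do more than a planar system can. Numerical continuation revealed a Shilnikov orbit in an excitatory population with both depression and facilitation \cite{Cortes}. Chaotic signals were observed in simulations of noisy networks with depression \cite{Lee}, and bursting has been dissected in exact neural mass models \cite{Taher}. We are not aware of a proof of chaos for the WC model with depression, or of a criterion that excludes it.

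Here we provide both. We first find an explicit range of recovery times in which the complete model is effectively planar. We then show that strange attractors exist for a set of time constants that includes all slow synapses, however weak the depression. To this end we locate in closed form a fixed point with a triple zero eigenvalue, and apply the theory of Ib\'a\~nez, Rodr\'iguez and Barrientos \cite{IR,BIR}. This strategy was used for coupled chemical oscillators in \cite{DIR}. Finally, we compare the complete and the reduced model at the same parameters, and prove that the first can be chaotic while the second is globally stable.

{\bf The mathematical setting.} Let $x\equiv x_E$ and $y\equiv x_I$ be the activities, and $R_E$, $R_I$ the available resources. The \emph{complete model} of \cite{source} is
\begin{equation}\label{full}
\begin{aligned}
\dot x&=-a_Ex+(1-x)\tanh(\omega_{EE}R_Ex-\omega_{EI}R_Iy+h_E)+I_E,\\
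\dot y&=-a_Iy+(1-y)\tanh(\omega_{IE}R_Ex-\omega_{II}R_Iy+h_I)+I_I,\\
\tau_j\dot R_j&=\xi_j-R_j-x_jR_j/\gamma_j,\qquad j=E,I.
\end{aligned}
\end{equation}
Here $\tau_j$ is the recovery time, $\gamma_j\tau_j$ the depletion time and $\xi_j>0$ the baseline level of resources. We assume $\omega_{ij}\ge0$, $0\le I_j\le1$ and $b_j\equiv a_j-I_j>0$. This includes the \emph{reference values} $a_E=a_I=1$, $I_E=1/2$, $I_I=0$ used in \cite{source}. The physical region is the box $0\le x_j\le1$, $0\le R_j\le\xi_j$. The \emph{reduced model} consists of the first two equations, with $R_jx_j$ replaced by
\begin{equation}\label{red}
u_j(x_j)=\frac{\xi_jx_j}{1+x_j/\gamma_j}.
\end{equation}
It has the same fixed points as (\ref{full}), and does not depend on $\tau_E$, $\tau_I$.

For $0<x_j<x_j^{\max}=(1+I_j)/(1+a_j)$, the activity $x_j$ is stationary exactly when the argument of its hyperbolic tangent equals
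\[
\phi_j(x_j)=\operatorname{artanh}\frac{a_jx_j-I_j}{1-x_j}.
\]
Hence, whatever the weights, each such pair $(x,y)$ is a fixed point for exactly one choice of $(h_E,h_I)$. We use $(x,y)$ and the weights as coordinates on the set of fixed points, and define
\begin{equation}\label{defs}
\begin{gathered}
\alpha_j=\frac{b_j}{1-x_j},\qquad g_j=\frac{1-x_j}{\cosh^2\phi_j}=\frac{\alpha_j}{\phi_j'},\qquad \kappa_j=\frac{x_j}{\gamma_j},\\
p_j=\frac{g_j\xi_j}{1+\kappa_j},\qquad m_j=\kappa_j(\alpha_j\tau_j-1).
\end{gathered}
\end{equation}
All five are rational functions of $x_j$. As $x_j$ runs over its range, $\alpha_j$ increases from $b_j$ to $1+a_j$, and $p_j$ vanishes at $x_j^{\max}$.

Consider a perturbation of the fixed point proportional to $e^{st}$. The resource equations give
\[
\delta(R_jx_j)=R_j\,\frac{1+\tau_js}{1+\kappa_j+\tau_js}\,\delta x_j .
\]
Introduce the gains $A=p_E\omega_{EE}$, $B=p_I\omega_{II}$, $C=p_Ep_I\omega_{EI}\omega_{IE}$ and the functions
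\begin{equation}\label{f}
f_j(s)=(s+\alpha_j)\frac{1+\kappa_j+\tau_js}{1+\tau_js}=\alpha_j(1+\kappa_j)+s-\frac{m_js}{1+\tau_js}.
\end{equation}
The characteristic polynomial of the complete model is then
\begin{equation}\label{char}
\begin{gathered}
P(s)=(s+1/\tau_E)(s+1/\tau_I)\,\big(f_I(s)+B\big)\,\chi(s),\\
\chi(s)=f_E(s)-A+\frac{C}{f_I(s)+B}.
\end{gathered}
\end{equation}

{\bf Adiabatic elimination.} The spectrum of the reduced model follows from $\chi(s)=0$ with $f_j=(1+\kappa_j)(s+\alpha_j)$. This is the limit of (\ref{f}) for $\tau_j\to0$. For $\tau_j\to\infty$ and $s\neq0$ one finds $f_j\to s+\alpha_j$ instead. The elimination is thus a fast recovery approximation, and we now quantify how fast recovery should be. Put $a=\max_ja_j$, $\tau=\max_j\tau_j$, $\gamma=\min_j\gamma_j$ and
\[
\Omega=\max_{i}\,(\omega_{iE}\xi_E+\omega_{iI}\xi_I).
\]
Let $\mathcal A$ be the compact set formed by the orbits that lie in the physical box at all times. It contains the limit set of every trajectory that remains in the box.

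\medskip
\noindent{\it Result I. On $\mathcal A$ one has $|R_j/\xi_j-1/(1+x_j/\gamma_j)|\le(a+2)\tau/\gamma$. If
\begin{equation}\label{planar}
2\tau\,\big[\,1+a+\Omega(1+2/\gamma)\,\big]<1,
\end{equation}
then on $\mathcal A$ the resources are Lipschitz functions of $(x,y)$. Every recurrent orbit in $\mathcal A$ is then a fixed point or a cycle, and the topological entropy is zero.}
\medskip

Write $r_j=R_j/\xi_j$ and $e_j=r_j-1/(1+x_j/\gamma_j)$. Then
\[
\dot e_j=-\frac{1+x_j/\gamma_j}{\tau_j}\,e_j+\frac{\gamma_j\dot x_j}{(\gamma_j+x_j)^2}.
\]
Since $|\dot x_j|\le a+2$ in the box, integration from $t=-\infty$ gives the first claim.

For the second we use a cone argument in the spirit of Smith \cite{Smith}. Take two distinct orbits in $\mathcal A$ and let $d_1=\max_j|\Delta x_j|$, $d_2=\max_j|\Delta r_j|$ measure their difference. In terms of one sided derivatives, Eqs. (\ref{full}) imply
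\[
|\dot d_1|\le(1+a+\Omega)d_1+\Omega d_2,\qquad 
\tau_j\frac{d}{dt}|\Delta r_j|\le-|\Delta r_j|+\frac{d_1}{\gamma}.
\]
Let $D=d_2-2d_1/\gamma$. Whenever $D\ge0$ we have $\dot d_2\le-d_2/(2\tau)$. At $D=0$, therefore,
\[
\dot D\le d_2\Big[-\frac1{2\tau}+1+a+\Omega+\frac{2\Omega}{\gamma}\Big]<0 .
\]
If $D$ were positive at some time, it would be positive at all earlier times. Then $d_2$ would diverge as $t\to-\infty$, which is impossible in the box. Hence $d_2\le2d_1/\gamma$ on $\mathcal A$, so $\mathcal A$ is a Lipschitz graph over a subset of the $(x,y)$ plane.

Extend this graph to a Lipschitz function on the plane and insert it in the first two equations of (\ref{full}). This embeds the flow on $\mathcal A$ in a planar flow. By the Poincar\'e-Bendixson theorem, recurrent orbits are stationary or periodic. Every ergodic measure is carried by such an orbit, and so the entropy vanishes.

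{\bf Identifying the chaotic regime.} A Shilnikov orbit is a homoclinic orbit to a saddle-focus whose real eigenvalue exceeds in modulus the real part of the complex pair. Each of its neighborhoods contains a hyperbolic cycle with a transverse homoclinic orbit, and hence a horseshoe \cite{Shilnikov,GH}. By a strange attractor we mean a compact invariant set that has a dense orbit with a positive Lyapunov exponent, and whose basin has nonempty interior.

\medskip
\noindent{\it Result II. Fix $a_j$, $I_j$, $\xi_j$, $\gamma_j$ and $\tau_j$, subject only to
\begin{equation}\label{cond}
(1+a_I)\tau_I>1\qquad\text{or}\qquad b_E\tau_E<1 .
\end{equation}
Then there are positive weights, and fields $h_E$, $h_I$, for which the complete model has a strange attractor inside the physical box. If $\tau_E=\tau_I=\tau$ is small, they can be chosen with $\Omega\le K/\tau$, where $K$ does not depend on $\tau$.}
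\medskip

The last sentence shows that (\ref{planar}) can be improved at most by a constant factor as $\Omega\to\infty$. For the reference values and a common recovery time, condition (\ref{cond}) reads $\tau>1/2$ or $\tau<2$. Chaos is then possible for \emph{every} $\tau$ and every $\gamma_E$, $\gamma_I$.

We rely on the following theorem \cite{IR,BIR}, reviewed in \cite{Rodriguez}, in which the attractors come from \cite{MV}. Suppose that a smooth family of vector fields on $\mathbb R^3$ has a fixed point whose Jacobian is a single nilpotent Jordan block. Locally the family can be written as $\dddot X=G(X,\dot X,\ddot X;\mu)$. Assume that $G_{XX}\ne0$ and $G_{X\dot X}\neq0$ at the singular point, and that the map $(X,\mu)\mapsto(G,G_X,G_{\dot X},G_{\ddot X})$, evaluated at $\dot X=\ddot X=0$, has rank four there. Then Shilnikov orbits and strange attractors occur arbitrarily close to the singular point, both in phase space and in parameter space.

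The characteristic polynomial at a fixed point of this family is $s^3+c_2s^2+c_1s+c_0$, with $(c_0,c_1,c_2)=-(G_X,G_{\dot X},G_{\ddot X})$. The hypotheses can therefore be restated without coordinates:
\begin{enumerate}
\item[(a)] The vector field has full rank as a function of state and parameters, and $(c_0,c_1,c_2)$ has rank three on the manifold of fixed points.
\item[(b)] Both $c_0$ and $c_1$ have nonzero derivative along a curve of fixed points that crosses the singular point with the parameters stationary to first order.
\end{enumerate}
As in \cite{DIR}, we apply the theorem on a three dimensional center manifold, which can be taken of any finite smoothness. When the fourth eigenvalue is negative, this manifold attracts a full neighborhood along stable fibers. Its strange attractors are then strange attractors of (\ref{full}).

We begin by locating the triple zero. Set $F=f_I(0)+B>0$ and $\rho=C/F^2$. The first Taylor coefficients of $\chi$ at $s=0$ are
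\begin{equation}\label{chi}
\begin{aligned}
\chi_0&=f_E(0)-A+\rho F,\\
\chi_1&=1-m_E-\rho(1-m_I),\\
\chi_2&=m_E\tau_E-\rho\, m_I\tau_I+\rho(1-m_I)^2/F .
\end{aligned}
\end{equation}
Let $\theta_j=m_j\tau_j/(1-m_j)$. If $m_E,m_I\ne1$ and $\theta_E\ne\theta_I$, all three vanish for
\begin{equation}\label{tz}
\rho=\frac{1-m_E}{1-m_I},\qquad F=\frac{1-m_I}{\theta_I-\theta_E},\qquad A=f_E(0)+\rho F .
\end{equation}
The fourth eigenvalue then equals the trace $A-B-\sum_j[\alpha_j+(1+\kappa_j)/\tau_j]$ of the Jacobian, that is
\begin{equation}\label{l4}
\lambda=(\rho-1)F-\frac{1-m_E}{\tau_E}-\frac{1-m_I}{\tau_I}.
\end{equation}
We call $(x,y)$ \emph{admissible} if (\ref{tz}) and (\ref{l4}) give
\begin{equation}\label{adm}
\rho>0,\qquad F>f_I(0),\qquad\lambda<0 .
\end{equation}
These conditions are open, and they make $A$, $B$, $C$ positive. They fix $\omega_{EE}$, $\omega_{II}$ and the product $\omega_{EI}\omega_{IE}$, and leave $\omega_{IE}>0$ free. In a null vector of the Jacobian, $\delta R_j$ is determined by $\delta x_j$, and $\delta y$ is determined by $\delta x$ because $F>0$. The zero eigenvalue thus forms a single Jordan block.

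Next we verify (a). The derivative of the vector field with respect to $(h_E,h_I,R_E,R_I)$ is triangular and invertible. Near the singular point, (\ref{char}) gives
\[
\chi(s)=W(s)\,(s^3+c_2s^2+c_1s+c_0),
\]
where
\[
W(s)=\frac{s-\lambda}{(s+1/\tau_E)(s+1/\tau_I)(f_I(s)+B)}
\]
and $\lambda$ is continued as the fourth eigenvalue. Since $W(0)\ne0$, the differentials of $(\chi_0,\chi_1,\chi_2)$ and $(c_0,c_1,c_2)$ at the singular point are related by an invertible triangular matrix. At fixed $(x,y)$, the Jacobian of (\ref{chi}) with respect to $(A,\rho,F)$ is also triangular. Its diagonal entries are $-1$, $-(1-m_I)$ and $-\rho(1-m_I)^2/F^2$, all nonzero. This proves (a).

To verify (b), follow the fixed point as $h_E$ alone varies, using $x$ as the coordinate. The inhibitory equation
\[
\phi_I(y)+\omega_{II}u_I(y)=\omega_{IE}u_E(x)+h_I
\]
shows that $dy/dx$ is proportional to $\omega_{IE}$. The excitatory equation gives $dh_E/dx=u_E'\chi_0/p_E$, which vanishes at the singular point, as required. At fixed weights, $A$ and $C$ depend on $x$ only through the factor $p_E$. Hence
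\[
\partial_x\chi=\partial_xf_E+(p_E'/p_E)(\chi-f_E).
\]
At the singular point $\chi=O(s^3)$, so $\partial_x\chi_0=n_0$ and $\partial_x\chi_1=n_1$, where
\begin{equation}\label{n}
n_0(x)=p_E\frac{d}{dx}\frac{f_E(0)}{p_E},\qquad n_1(x)=p_E\frac{d}{dx}\frac{1-m_E}{p_E}.
\end{equation}
Along the curve we obtain
\begin{equation}\label{dc}
W(0)\frac{dc_0}{dx}=n_0+k_0\,\omega_{IE},\qquad 
W(0)\frac{dc_1}{dx}=n_1-wn_0+k_1\,\omega_{IE}.
\end{equation}
Here $k_0$, $k_1$ do not depend on $\omega_{IE}$ when $A$, $B$, $C$ are held fixed, and
\begin{equation}\label{w}
w=\frac{W'(0)}{W(0)}=-\frac1\lambda-\tau_E-\tau_I-\theta_I+\theta_E .
\end{equation}
The rational function $f_E(0)/p_E$ has a pole at $x_E^{\max}$. It is therefore not constant, and $n_0$ has finitely many zeros. At fixed $x$, the quantity $w$ is a rational function of $m_I$. It has a pole at $m_I=1$, where $\theta_I$ diverges while $\lambda\to-(1-m_E)/\tau_E\neq0$. Thus $w$ is a nonconstant rational function of $y$. An arbitrarily small displacement of $x$, followed by one of $y$, gives
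\begin{equation}\label{nondeg}
n_0\ne0,\qquad n_1-wn_0\neq0 .
\end{equation}
By (\ref{dc}), property (b) then holds for all but at most two values of $\omega_{IE}$. We conclude that \emph{strange attractors occur arbitrarily close to any admissible point, for any choice of $\omega_{IE}>0$.}

It remains to find an admissible point. Note that $f_I(0)<M\equiv(1+a_I)(1+1/\gamma_I)$, and that $m_j\to0$ as $x_j\to0$.

Suppose first that $(1+a_I)\tau_I>1$. Then $m_I$ is positive near $x_I^{\max}$, so it takes all sufficiently small positive values. Choose $y$ with $0<m_I<1$ and $(1-m_I)/\theta_I>M$. As $x\to0$,
\[
\rho\to\frac1{1-m_I},\qquad F\to\frac{1-m_I}{\theta_I},\qquad\lambda\to-\frac1{\tau_E},
\]
and (\ref{adm}) holds for small $x$. Suppose instead that $b_E\tau_E<1$. Choose $x$ so small that $m_E<0$ and $-1/\theta_E>M$. As $y\to0$,
\[
\rho\to1-m_E,\qquad F\to-\frac1{\theta_E},\qquad\lambda\to-\frac1{\tau_I},
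\]
and (\ref{adm}) holds for small $y$. This proves the first part of Result II.

For a common recovery time, (\ref{tz}) and (\ref{l4}) simplify to
\begin{equation}\label{equal}
F=\frac{(1-m_I)^2(1-m_E)}{\tau\,(m_I-m_E)},\qquad\lambda=\frac{m_Em_I-1}{\tau}.
\end{equation}
Fix $(x,y)$ with $0<\kappa_I<\kappa_E<1$. As $\tau\to0$ we have $m_j\to-\kappa_j$, so $\tau F$ has a positive limit and the point is admissible. Moreover $A,B=O(1/\tau)$ and $C=O(1/\tau^2)$. Taking $\omega_{IE}$ between $1/\tau$ and $2/\tau$ makes all four weights $O(1/\tau)$, which completes the proof.

Condition (\ref{cond}) is exactly the condition for a triple zero to exist. If it fails, then $m_E>0>m_I$ at every fixed point with positive activities, and (\ref{chi}) gives $\chi_2>0$.

The weights need not be large. Take the reference values with $\xi_j=1$, $\tau_j=3$, $\gamma_j=10$ and $(x,y)=(1/2,2/5)$. Substitution gives $m_E=0.1$, $m_I=0.16$, $F=3.528$ and $P(s)=s^3(s+0.328)$. The corresponding weights are $\omega_{EE}\simeq10.14$, $\omega_{II}\simeq5.60$ and $\omega_{EI}\omega_{IE}\simeq87.4$. Here $n_0>0$, $n_1>0$ and $w<0$, so (\ref{nondeg}) holds without any displacement.

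{\bf Testing the reduced model: chaos where none is predicted.} One might hope that chaos only appears where the reduced model oscillates, so that the planar phase diagram would still separate rest from activity. This is not so, even for large $\gamma_j$ and large $\tau_j$, the regime considered in \cite{source}.

\medskip
\noindent{\it Result III. In both statements below, $\tau_E$ and $\tau_I$ can be taken larger than any prescribed number.
\begin{enumerate}
\item[(i)] For the reference values and any $\gamma_E$, $\gamma_I$, there are parameters for which the complete model has a strange attractor, while the reduced model has no closed orbit in the unit square.
\item[(ii)] For any $\gamma_I$, and for any $\gamma_E$ with at most one exception, there are parameters for which the complete model has a horseshoe, while the reduced model has a unique fixed point in the unit square, which is stable and attracts the whole square. Both properties persist under small changes of the weights, the fields $h_j$ and the time constants.
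\end{enumerate}}
\medskip

Consider (i). Divide the reduced vector field by $(1-x)(1-y)$. Since $0<u_j'\le\xi_j$, the divergence of the resulting field is at most
\[
\frac{\omega_{EE}\xi_E-b_E-b_I}{(1-x)(1-y)} .
\]
By Dulac's criterion, there is no closed orbit if $\omega_{EE}\xi_E<b_E+b_I=3/2$. It suffices to find an admissible point that obeys this inequality.

As $x\to0$, the ratio $\xi_Ef_E(0)/p_E$ tends to $b_E/(1-I_E^2)=2/3$. Fix a small $x$ for which it is below $1$. Fix also $y$ and a number $F>f_I(0)$, and let $\tau_I\to\infty$. The second relation in (\ref{tz}) then requires
\[
\theta_E=\theta_I+\frac{m_I-1}{F}=-\tau_I\Big(1-\frac{\kappa_I\alpha_I}{F}\Big)+O(1),
\]
which tends to $-\infty$ because $F>\kappa_I\alpha_I$. On the other hand, $\theta_E\to-\infty$ as $\tau_E$ decreases to $\tau_0=(1+1/\kappa_E)/\alpha_E$, the value at which $m_E=1$. By continuity the relation has a solution with $\tau_E\to\tau_0$ and $m_E\to1^+$. Along it,
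\[
\rho\to0^+,\qquad\lambda\to\kappa_I\alpha_I-F<0,\qquad A\to f_E(0).
\]
For large $\tau_I$ the point is thus admissible, and $\omega_{EE}\xi_E=\xi_EA/p_E<1$. Since $\tau_0\to\infty$ as $x\to0$, this proves (i).

For (ii), take $I_E=I_I=1$, $a_E=2$, $a_I=1+b$ and $\xi_I=1$, with $b>0$ small. The activity equations take the classical sigmoidal form
\[
\dot x_j=-b_jx_j+(1-x_j)\big[1+\tanh(\cdots)\big],\qquad b_E=1,\quad b_I=b,
\]
and the unit square is forward invariant. One finds
\[
\phi_E'=\frac{1}{x(2-3x)},\qquad\phi_I'=\frac1{y\,(2-(2+b)y)}\ge2 .
\]
We claim that the reduced model is globally stable if
\begin{equation}\label{gas}
\eta\equiv\inf_{0<x<2/3}\big(\phi_E'-\omega_{EE}u_E'\big)>0,\qquad\omega_{EI}\omega_{IE}\xi_E\xi_I<2\eta .
\end{equation}
This follows from a standard small gain argument. Let $x^\pm$, $y^\pm$ be the upper and lower limits of a trajectory as $t\to\infty$. There are sequences of times tending to infinity along which $x\to x^\pm$ and $\dot x\to0$. Passing to subsequences on which $y$ converges, we get
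\[
\phi_E(x^\pm)-\omega_{EE}u_E(x^\pm)=h_E-\omega_{EI}u_I(\tilde y^\pm),\qquad\tilde y^\pm\in[y^-,y^+].
\]
Subtracting these two relations, and repeating the argument for $y$, yields
\[
\eta\,(x^+-x^-)\le\omega_{EI}\xi_I(y^+-y^-),\qquad 2(y^+-y^-)\le\omega_{IE}\xi_E(x^+-x^-).
\]
By (\ref{gas}) both differences vanish, so every trajectory converges. The same inequalities, applied to the differences between two fixed points, give uniqueness. The fixed point is linearly stable, because its Jacobian has negative diagonal entries and off-diagonal entries of opposite signs. This proves the claim.

We now produce chaos under condition (\ref{gas}). Freeze $R_E$ at the value $1$ and consider the remaining system for $(x,y,R_I)$. It does not involve $\gamma_E$, $\xi_E$ or $\tau_E$. It is also the restriction of (\ref{full}) to the invariant hyperplane $R_E=1$ in the case $1/\gamma_E=0$, $\xi_E=1$. The analysis of the triple zero therefore applies to it, with $\kappa_E=m_E=\theta_E=0$ and $p_E=g_E=x(2-3x)/(1-x)$.

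Take $(x,y)=(1/3,1/2)$, so that $\alpha_E=3/2$, $g_E=1/2$, $\alpha_I=2b$ and $g_I=b(1-b/2)$. Fix $m\in(0,1)$, independent of $b$, so small that
\[
(1-m)^2>m(1+m/\kappa_I)(1+\kappa_I),
\]
and set $\tau_I=(1+m/\kappa_I)/(2b)$. Then $m_I=m$ and $F=(1-m)^2/(m\tau_I)>f_I(0)$, so the point is admissible. As $b\to0$ we have $\tau_I\to\infty$, $F=O(b)$ and $C=O(b^2)$, whence
\begin{equation}\label{weights}
\omega_{EE}=3+O(b),\qquad\omega_{EI}\omega_{IE}=O(b).
\end{equation}

Let $\gamma_E$ range over a compact interval $J\subset(0,\infty)$. For $\omega_{EE}=3$ and $\xi_E=1+1/(3\gamma_E)$, and for all $0<x<2/3$,
\[
\frac{\omega_{EE}u_E'}{\phi_E'}=\frac{x(2-3x)(3+1/\gamma_E)}{(1+x/\gamma_E)^2}<\frac{1+2x/\gamma_E}{(1+x/\gamma_E)^2}<1 .
\]
As $\phi_E'$ diverges at both endpoints, $\eta$ is positive uniformly on $J$. By (\ref{weights}), we can fix $b$ so small that (\ref{gas}) holds on $J$, for all weights near those of the triple zero and all $\xi_E$ near $1+1/(3\gamma_E)$.

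For the frozen system, (\ref{n}) gives $n_0=g_E\phi_E''$ and $n_1=-g_E'/g_E$. At $x=1/3$, the function $n_0$ has an isolated zero and $n_1=-3/2$. A small displacement of $x$ therefore ensures (\ref{nondeg}). The quoted theorem now provides nearby weights and fields for which the frozen system has a Shilnikov orbit. It then has a hyperbolic cycle $\Gamma$ with a transverse homoclinic orbit, on which $x$ stays as close to $1/3$ as we wish.

It remains to release $R_E$. Let $\Gamma_R$ be the continuation of $\Gamma$ when $R_E$ is frozen at a value $R$ near $1$, and let $\bar x(R)$ be the time average of $x$ on $\Gamma_R$. Put $\epsilon=1/\tau_E$. At $\epsilon=0$, the cylinder $\bigcup_R\Gamma_R\times\{R\}$ is normally hyperbolic. For small $\epsilon$ it persists as a locally invariant surface, together with its stable and unstable manifolds and their fibers \cite{Fenichel}. On this surface we average over the cycle, following Pontryagin and Rodygin \cite{PR}. The return map is
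\[
R\mapsto R+\epsilon\,T(R)\,\big[\xi_E-\Phi(R)\big]+O(\epsilon^2),\qquad\Phi(R)=R\Big(1+\frac{\bar x(R)}{\gamma_E}\Big),
\]
where $T(R)$ is the period of $\Gamma_R$ and the error is measured in the $C^1$ norm. Choose $\xi_E=\Phi(1)$. This is close to $1+1/(3\gamma_E)$, so (\ref{gas}) holds. The derivative
\[
\Phi'(1)=1+\frac{\bar x(1)+\bar x'(1)}{\gamma_E}
\]
vanishes for at most one $\gamma_E$, because $\bar x$ does not depend on $\gamma_E$. For every other value, the complete model has a hyperbolic cycle $\Gamma^\epsilon$ within $O(\epsilon)$ of $\Gamma\times\{1\}$.

Suppose $\Phi'(1)>0$. Within the cylinder, $\Gamma^\epsilon$ attracts a band whose width is independent of $\epsilon$. Its stable manifold thus contains the stable manifold of that band, which is $C^1$ close to $\bigcup_RW^s(\Gamma_R)\times\{R\}$ on compact sets. Its unstable manifold is the union of its strong unstable fibers, and is likewise $C^1$ close to $W^u(\Gamma)\times\{1\}$. These two limiting manifolds meet transversally in $\mathbb R^4$ along the homoclinic orbit of $\Gamma$. Indeed, $W^s(\Gamma)$ and $W^u(\Gamma)$ span the three frozen directions there, and the union over $R$ supplies the fourth. So $\Gamma^\epsilon$ has a transverse homoclinic orbit for all small $\epsilon>0$, and the Smale-Birkhoff theorem \cite{GH} yields a horseshoe. If $\Phi'(1)<0$, the same argument applies with time reversed.

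We have proved (ii) for all $\gamma_E\in J$ but at most one. Since $J$ is arbitrary, there cannot be two exceptional values in $(0,\infty)$. Both (\ref{gas}) and transversality are open conditions, which gives the stated persistence.

{\bf Conclusions.} The WC model with short term depression is effectively planar when the synapses recover on a time short compared with the inverse coupling strength. The threshold (\ref{planar}) has the correct order of magnitude, since strange attractors exist at couplings larger by a constant factor. They also exist for all slow recovery times and all depletion times. For slow synapses, adiabatic elimination still locates the fixed points exactly, but its phase diagram does not carry over to the complete model in general. Even global stability of the reduced system is compatible with chaos.

The chaotic parameters were obtained near singular points and may occupy thin regions. We do not claim that they fall within the windows plotted in \cite{source}, nor that the horseshoe of Result III(ii) is attracting. The best constant in (\ref{planar}) remains to be found, as does the answer to whether chaos can arise by another mechanism when (\ref{cond}) fails. Equations (\ref{tz}) give explicit starting points for a numerical study of the size of the chaotic regions.

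\end{document}
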